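\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\FX}{\mathbb{F}\langle\mathcal{X}\rangle}

\begin{document}

\title{Residuals of Closed $C^{*}$-Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Loring's theorem that a closed $C^{*}$-relation
on finitely many generators amounts to one equation $g=0,$ with $g$ in the
free $\sigma$-$C^{*}$-algebra, and that its universal algebra is a quotient
of the free one. The tool is the smallest ideal modulo which given elements
satisfy the relation. Pushouts and general existence theorems for universal
algebras are not needed.

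We end with a closed relation on countably many generators that no family
of equations can describe.
\end{abstract}

\maketitle

\section{Introduction}

A condition on elements of a $C^{*}$-algebra can often be traded for an
equation, as long as we allow more than polynomials. For $\delta\geq0,$ the
inequality
\[
\|xy-yx\|\leq\delta
\]
says the same as
\[
\left(|xy-yx|-\delta\right)_{+}=0.
\]
It is less clear how to find an equation when all we know about a condition
is that it passes to subalgebras, homomorphic images and bounded products.

Loring \cite{Loring} calls such conditions closed $C^{*}$-relations, his
axioms being a refinement of those of Phillips \cite[\S 1.3]{PhillipsAppl}.
His main result, \cite[Theorem 6.11]{Loring}, says that on a finite set $\X$
of generators one equation $g=0$ always suffices. Here $g$ is a
noncommutative continuous function in the sense of Hadwin, Kaonga and Mathes
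\cite{HKM}, that is, an element of the free $\sigma$-$C^{*}$-algebra $\FX.$
The theorem also says that the universal algebra $U$ of the relation is a
$\sigma$-$C^{*}$-algebra and a quotient of $\FX.$ We reprove all of this as
Theorem~\ref{thm:main}.

The only earlier proof we know is Loring's, which builds $U$ first. The
relation is cut down by the bounds $\|x\|\leq k,$ an existence theorem
\cite[Theorem 2.10]{Loring} supplies a universal $C^{*}$-algebra for each
$k,$ and $U$ is the inverse limit. An analysis of pushout squares and their
limits \cite[Lemma 5.1, Theorem 5.2]{Loring} shows that $\FX$ maps onto $U.$
A result of Phillips \cite[Corollary 5.4]{PhillipsInv} identifies $U$ with
the quotient, and the theory of pro-$C^{*}$-relations
\cite[\S 3]{Loring} gives the setting in which the kernel is turned into an
equation.

We find the equation first. Given any elements of any $C^{*}$-algebra, there
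is a smallest ideal modulo which they satisfy the relation. We call it the
residual. A surjection carries residual onto residual, for the simple reason
that the two ideals in question are killed by the same $*$-homomorphisms.
Therefore an equation that is valid for solutions of norm at most $k$ lifts
to one valid for all solutions. This gives enough equations to define the
relation, and we take $U$ to be the quotient by them. There is then no
surjectivity onto $U$ to prove and no second topology to compare, and the
universal properties are those of a quotient.

We keep two things from Loring's proof: the filtration by the bounds
$\|x\|\leq k,$ along which lifts are chosen one at a time, and the series
that merges countably many equations into one. No result of \cite{Loring} is
assumed. From $C^{*}$-algebra theory, the proof needs positivity, the fact
that quotients are $C^{*}$-algebras, and the fact that $*$-homomorphisms are
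contractive with closed range.

All ideals are closed, two-sided and self-adjoint. A \emph{pro-$C^{*}$-algebra}
is a complete Hausdorff topological $*$-algebra $A$ with topology given by
$C^{*}$-seminorms. It is a \emph{$\sigma$-$C^{*}$-algebra} if countably many
suffice. For a continuous $C^{*}$-seminorm $q,$ we write $A_{q}$ for the
$C^{*}$-algebra obtained by completing $A/\ker q.$ The maps
$A\rightarrow A_{q}$ separate points.

\section{Closed Relations and Residuals}

In this section $\X$ is any set. We begin with the axioms from
\cite[Definitions 2.2 and 6.2]{Loring}.

\begin{defn}
A \emph{closed $C^{*}$-relation on $\X$} is a class $\R$ of functions from
$\X$ into $C^{*}$-algebras with the following properties:
\begin{description}
\item [{C1}]
the function into the zero algebra belongs to $\R;$
\item [{C2}]
$\varphi\circ f\in\R$ implies $f\in\R,$ for every injective
$*$-homomorphism $\varphi;$
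\item [{C3}]
$f\in\R$ implies $\varphi\circ f\in\R,$ for every $*$-homomorphism $\varphi;$
\item [{C4b}]
for every nonempty family $f_{\lambda}:\X\rightarrow A_{\lambda}$ in $\R$
with $\sup_{\lambda}\|f_{\lambda}(x)\|$ finite for each $x,$ the function
$x\mapsto\langle f_{\lambda}(x)\rangle$ into the $C^{*}$-product
$\prod A_{\lambda}$ belongs to $\R.$
\end{description}
\end{defn}

The idea of the next lemma is an old one in algebra. It underlies Birkhoff's
theorem on varieties \cite{Birkhoff}, and the word ``residual'' and the rule
for surjections come from formations of groups
\cite[Chapter II]{DoerkHawkes}. A relative on Hilbert space is the part of
an operator, as studied by Brown, Fong and Hadwin \cite{BFH}. In Loring's
treatment, the rule for surjections corresponds to
\cite[Lemma 5.1(2)]{Loring}, a by-product of the structure of pushouts.

\begin{lem}
\label{lem:residual}
Suppose $\R$ is a closed $C^{*}$-relation on $\X$ and $f:\X\rightarrow A$ is
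any function into a $C^{*}$-algebra. There is a unique ideal $\R(f)$ of $A,$
the \emph{residual} of $f,$ such that
\begin{equation}
\varphi\circ f\in\R\iff\varphi(\R(f))=0
\label{eq:residual}
\end{equation}
for all $*$-homomorphisms $\varphi$ from $A$ to $C^{*}$-algebras. If
$\pi:A\rightarrow B$ is a $*$-homomorphism onto a $C^{*}$-algebra then
\[
\pi(\R(f))=\R(\pi\circ f).
\]
\end{lem}

\begin{proof}
Consider the ideals $J$ for which the induced function
$f_{J}:\X\rightarrow A/J$ is in $\R.$ By \textbf{C1}, $A$ is one of them.
Let $\R(f)$ be their intersection. Since $\|f_{J}(x)\|\leq\|f(x)\|$ and
$A/\R(f)$ embeds in $\prod A/J,$ axioms \textbf{C4b} and \textbf{C2} give
$f_{\R(f)}\in\R.$ If $\varphi$ kills $\R(f)$ then it factors through
$A/\R(f),$ so $\varphi\circ f\in\R$ by \textbf{C3}. If $\varphi\circ f\in\R$
then $f_{\ker\varphi}\in\R$ by \textbf{C2}, so $\R(f)\subseteq\ker\varphi.$
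Uniqueness holds because an ideal is determined by the $*$-homomorphisms
that kill it.

When $\pi$ is onto, $\pi(\R(f))$ is an ideal of $B.$ By (\ref{eq:residual}),
a $*$-homomorphism $\psi$ kills it exactly when $\psi\circ\pi\circ f\in\R.$
This is the property that defines $\R(\pi\circ f).$
\end{proof}

\begin{example}
For the relation $\|x\|\leq1,$ the residual of $f$ is the ideal generated by
$(|f(x)|-1)_{+}.$ For the condition $\|x\|<1,$ which is not closed, the
identity function in $C[0,1]$ has no residual, as $[0,1)$ has no largest
compact subset.
\end{example}

\section{The Free $\sigma$-$C^{*}$-Algebra}

Now suppose $\X$ is finite. We recall the construction of $\FX$ from
\cite[\S 3]{Loring}, and the terms needed to state the theorem.

For a noncommutative $*$-polynomial $w$ in $\X$ with no constant term, and a
positive integer $k,$ let $p_{k}(w)$ be the supremum of $\|w(f)\|$ over the
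functions $f$ from $\X$ into $C^{*}$-algebras that are bounded by $k.$ This
is finite by the triangle inequality, and $p_{1}\leq p_{2}\leq\cdots$ are
$C^{*}$-seminorms. Dividing by $\ker p_{k}$ and completing, we get a
$C^{*}$-algebra $F_{k}$ and a function $\iota_{k}:\X\rightarrow F_{k}.$ The
$*$-homomorphism
\[
\pi_{k}:F_{k+1}\rightarrow F_{k},\qquad\pi_{k}\circ\iota_{k+1}=\iota_{k},
\]
has dense range, so is onto.

The algebra $\FX$ consists of the coherent sequences
$a=\langle a_{k}\rangle,$ meaning $a_{k}\in F_{k}$ and
$\pi_{k}(a_{k+1})=a_{k}.$ We write $\gamma_{k}(a)=a_{k}$ and
$p_{k}(a)=\|a_{k}\|.$ These increasing seminorms make $\FX$ a
$\sigma$-$C^{*}$-algebra. In particular, $\sum b_{j}$ converges whenever
$p_{j}(b_{j})\leq2^{-j}$ for all $j.$ The polynomials are dense, so $\FX$ is
separable as well as metrizable.

Let $f:\X\rightarrow A$ be a function into a pro-$C^{*}$-algebra. Any
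continuous $C^{*}$-seminorm $q$ on $A$ satisfies $q(w(f))\leq p_{k}(w)$ as
soon as $q\circ f$ is bounded by $k.$ Thus $w\mapsto w(f)$ extends uniquely
to a continuous $*$-homomorphism $\bar{f}:\FX\rightarrow A,$ and every
continuous $*$-homomorphism from $\FX$ to $A$ arises this way. We write
$a(f)$ for $\bar{f}(a).$ By uniqueness,
\begin{equation}
\varphi(a(f))=a(\varphi\circ f)
\label{eq:natural}
\end{equation}
for continuous $*$-homomorphisms $\varphi.$ If $A$ is a $C^{*}$-algebra and
$f$ is bounded by $k,$ then $w\mapsto w(f)$ already extends to a
$*$-homomorphism $\varphi:F_{k}\rightarrow A,$ and
\begin{equation}
f=\varphi\circ\iota_{k},\qquad\bar{f}=\varphi\circ\gamma_{k}.
\label{eq:factor}
\end{equation}

\begin{defn}
Let $\iota:\X\rightarrow U$ be a function into a pro-$C^{*}$-algebra, and
consider the map $\varphi\mapsto\varphi\circ\iota$ on the set of continuous
$*$-homomorphisms $\varphi:U\rightarrow A.$
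\begin{enumerate}
\item
We call $\iota$ \emph{ubiquitous for $\R$} if, for every $C^{*}$-algebra $A,$
this map is a bijection onto $\{f:\X\rightarrow A\mid f\in\R\}.$
\item
For $g$ in $\FX,$ we call $\iota$ \emph{universal for $g=0$} if, for every
pro-$C^{*}$-algebra $A,$ this map is a bijection onto
$\{f:\X\rightarrow A\mid g(f)=0\}.$ This determines $U$ up to isomorphism,
and it is denoted $\textnormal{pro}C^{*}\langle\X\mid g=0\rangle.$
\end{enumerate}
\end{defn}

\section{Closed Relations as Zero Sets}

For any $g$ in $\FX,$ the functions $f$ into $C^{*}$-algebras with $g(f)=0$
form a closed $C^{*}$-relation \cite[Theorem 6.4]{Loring}. Indeed \textbf{C1}
is trivial, (\ref{eq:natural}) gives \textbf{C2} and \textbf{C3}, and
(\ref{eq:natural}) applied to the coordinate maps of a product gives
\textbf{C4b}.

Here is the converse. The series in the second paragraph of the proof is
Loring's, who adapted it from \cite{EilersLoring} and \cite{Hadwin}.

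\begin{thm}[Loring]
\label{thm:main}
Let $\R$ be a closed $C^{*}$-relation on a finite set $\X.$ There is an
element $g$ of $\FX$ such that a function $f$ into a $C^{*}$-algebra belongs
to $\R$ exactly when $g(f)=0.$ Moreover, there are a
$\sigma$-$C^{*}$-algebra $U$ and a function $\iota:\X\rightarrow U$ with the
following properties:
\begin{enumerate}
\item
$\iota$ is ubiquitous for $\R;$
\item
$\bar{\iota}:\FX\rightarrow U$ is surjective, and the induced map
$\FX/\ker(\bar{\iota})\rightarrow U$ is an isomorphism of topological
$*$-algebras;
\item
$\iota$ is universal for $g=0,$ so that
$U\cong\textnormal{pro}C^{*}\langle\X\mid g=0\rangle.$
\end{enumerate}
\end{thm}

\begin{proof}
Let $J_{k}=\R(\iota_{k}),$ and let $I$ be the ideal of $\FX$ consisting of
the coherent sequences with $a_{k}\in J_{k}$ for all $k.$ By
Lemma~\ref{lem:residual}, $\pi_{k}(J_{k+1})=J_{k}.$ Any element of $J_{k}$
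is therefore a term of such a sequence, found by taking images below $k$ and
successive lifts above $k.$ That is, $\gamma_{k}(I)=J_{k}.$ A function $f$
from $\X$ into a $C^{*}$-algebra is bounded by some $k,$ and with $\varphi$
as in (\ref{eq:factor}) we get from (\ref{eq:residual})
\begin{equation}
f\in\R\iff\varphi(J_{k})=0\iff\bar{f}(I)=0.
\label{eq:RandI}
\end{equation}

Take a dense sequence $b_{1},b_{2},\ldots$ in $I$ and scalars $c_{j}>0$ with
$c_{j}p_{j}(b_{j})^{2}\leq2^{-j}.$ Then
\[
g=\sum_{j=1}^{\infty}c_{j}b_{j}^{*}b_{j}
\]
converges and lies in $I.$ If $f$ maps into a $C^{*}$-algebra and $g(f)=0,$
positivity forces $b_{j}(f)=0$ for all $j.$ Thus
\begin{equation}
g(f)=0\iff\bar{f}(I)=0,
\label{eq:gandI}
\end{equation}
which proves the first assertion. Composing with the maps
$A\rightarrow A_{q}$ shows that (\ref{eq:gandI}) also holds when $f$ maps
into a pro-$C^{*}$-algebra $A.$

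Let $U=\FX/I$ and let $\iota$ send each generator to its coset. Then
$\bar{\iota}$ will be the quotient map, so (2) is automatic. The quotient
topology is given by the seminorms
\[
\dot{p}_{k}(a+I)=\inf_{b\in I}p_{k}(a+b)=\|\gamma_{k}(a)+J_{k}\|,
\]
and the last expression shows these are $C^{*}$-seminorms. Like any quotient
of a Fr\'echet space by a closed subspace, $U$ is Hausdorff and complete.
(Thin a Cauchy sequence until $\dot{p}_{j}(u_{j+1}-u_{j})<2^{-j},$ lift the
differences to $d_{j}$ with $p_{j}(d_{j})<2^{-j},$ and sum.) So $U$ is a
$\sigma$-$C^{*}$-algebra.

Continuous $*$-homomorphisms on $U$ are the same as continuous
$*$-homomorphisms on $\FX$ that kill $I.$ For any pro-$C^{*}$-algebra $A,$
then, $\varphi\mapsto\varphi\circ\iota$ is a bijection onto the set of
$f:\X\rightarrow A$ with $\bar{f}(I)=0.$ By (\ref{eq:RandI}), $\iota$ is
ubiquitous for $\R,$ and by (\ref{eq:gandI}) it is universal for $g=0.$
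\end{proof}

Notice that, by (\ref{eq:residual}), $F_{k}/J_{k}$ is the universal
$C^{*}$-algebra for $\R$ together with the bounds $\|x\|\leq k.$ The formula
for $\dot{p}_{k}$ shows that $U$ is the inverse limit of these algebras, so
we have arrived at the algebra with which Loring starts.

\section{Infinitely Many Generators}

This section is not part of the proof. Lemma~\ref{lem:residual} holds for
every $\X,$ but our lifts were chosen along a cofinal \emph{sequence} of
bounds, and that requires $\X$ to be finite. We show that no other argument
can remove this hypothesis, even if any number of equations is allowed. The
example was suggested by Schr\"oder's theorem \cite{Schroder} that the
sequential topology on $\mathbb{N}^{\mathbb{N}^{\mathbb{N}}}$ is not regular,
although we do not use that theorem.

For infinite $\X,$ one defines $\FX$ using all bounds $\|x\|\leq l(x),$ where
$l:\X\rightarrow[0,\infty).$ On the functions obeying one such bound, each
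$g$ in $\FX$ is a uniform limit of polynomials. So if
$h_{m}:\X\rightarrow B(\ell^{2})$ and, for each $x,$ the sequence $h_{m}(x)$
is bounded and converges $*$-strongly to $h(x),$ then $g(h_{m})$ converges
strongly to $g(h).$

\begin{prop}
There are a closed $C^{*}$-relation $\R$ on $\X=\{s,x_{1},x_{2},\ldots\}$ and
a function $f_{0}:\X\rightarrow B(\ell^{2})$ not in $\R$ such that every
element of $\FX$ that vanishes on $\R$ also vanishes at $f_{0}.$
\end{prop}

\begin{proof}
Call a function $f$ into a nonzero unital $C^{*}$-algebra \emph{standard} if
$v=f(s)$ is an isometry and there are positive integers $n_{1},n_{2},\ldots$
with
\begin{equation}
f(x_{j})=n_{j}\,v^{n_{j+1}}(v^{*})^{n_{j+1}}
\label{eq:standard}
\end{equation}
for all $j.$ This equation forces $n_{j}=\|f(x_{j})\|.$ Let $\R$ consist of
those $f$ for which the points of $C^{*}(f(\X))$ are separated by the
$*$-homomorphisms $\varphi$ on that algebra with $\varphi\circ f$ standard.
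Standard functions are in $\R.$ Axioms \textbf{C1} and \textbf{C2} are
immediate, and \textbf{C4b} follows by composing with coordinate maps.

Every $C^{*}$-algebra is separated by its irreducible representations. For
\textbf{C3} it is therefore enough to show that $\pi\circ f$ is standard when
$f\in\R$ and $\pi$ is a nonzero irreducible representation of
$A=C^{*}(f(\X)).$ As the maps $\varphi$ separate points, $f(s)^{*}f(s)$ is a
unit for $A,$ so $\pi(f(s))$ is an isometry. Fix $N,$ and sort the $\varphi$
according to the integers $n_{1},\ldots,n_{N+1}$ of $\varphi\circ f.$ There
are finitely many classes, since $n_{j}\leq\|f(x_{j})\|.$ Intersecting the
kernels within each class gives finitely many ideals with zero intersection.
Being prime, $\ker\pi$ contains one of them. Thus $\pi\circ f$ satisfies
(\ref{eq:standard}) for $j\leq N,$ with the integers of that class. For
$j\leq N$ these integers equal $\|\pi(f(x_{j}))\|,$ and so do not depend on
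$N.$ Hence $\pi\circ f$ is standard.

Let $S$ be the unilateral shift, and set $f_{0}(s)=S$ and $f_{0}(x_{j})=0.$
No $\varphi\circ f_{0}$ is standard, so $f_{0}\notin\R.$ Suppose
$g(f_{0})\neq0,$ and take a vector $\xi$ with $\|g(f_{0})\xi\|=1.$ Let
$n_{1}=1.$ Given $f_{j-1}$ and $n_{j},$ we form $f_{j}$ by changing the value
at $x_{j}$ from $0$ to $n_{j}S^{n_{j+1}}(S^{*})^{n_{j+1}}.$ The projections
$S^{m}(S^{*})^{m}$ tend strongly to zero, so we can take $n_{j+1}$ large
enough that
\[
\|g(f_{j})\xi-g(f_{j-1})\xi\|\leq2^{-j-1}.
\]
At each generator the sequence $f_{j}$ is eventually constant, and its limit
$f$ is standard. Since $g(f_{j})\xi\rightarrow g(f)\xi,$ we have
$\|g(f)\xi\|\geq\frac{1}{2}.$ So $g$ does not vanish on $\R.$
\end{proof}

\end{document}
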